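\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[The Structure of Centrally Stable Algebras]{A Short Proof of the
Structure Theorem for Centrally Stable Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra is called centrally stable if its center maps onto the center of
each of its quotients. Bre\v sar and Gogi\'c proved that, for a
finite-dimensional unital algebra over a perfect field, this happens exactly
when the radical is generated by central elements, and exactly when the
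algebra is a direct product of tensor products of commutative algebras with
central simple algebras. We give a short proof in which every implication
comes from the same elementary lemma on bimodules. It also shows that central
stability can be tested on just two quotients, by the radical and by its
square.
\end{abstract}

\keywords{Centrally stable algebra, center, radical, bimodule,
finite-dimensional algebra}

\subjclass[2020]{16D20, 16K20, 16N20, 16U70}
\maketitle

\section{Introduction}

A central element of an algebra stays central in every quotient, but a
quotient may also acquire central elements that have no central preimage. The
unital $C^*$-algebras for which this never occurs were characterized by
Vesterstr\o m \cite{V} in 1971. Motivated by his result, Bre\v sar and
Gogi\'c \cite{BG} studied the following property of algebras over a field.

\begin{definition}
We call an algebra $A$ {\em centrally stable} if each surjective homomorphism
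$\varphi:A\to B$ carries the center $Z(A)$ onto the center $Z(B)$.
\end{definition}

Their main theorem \cite[Theorem 4.12]{BG} concerns a finite-dimensional
unital algebra $A$ over a perfect field $F$. It says that central stability
is equivalent to the radical being generated by central elements, and also to
the existence of a decomposition
$$A\cong (C_1\otimes_{F_1} A_1)\times \cdots\times (C_r\otimes_{F_r} A_r)$$
with $C_i$ commutative and $A_i$ central simple over a finite extension $F_i$
of $F$. The purpose of this note is to give a simpler proof of the whole
theorem.

The property had been considered earlier, without this name. Braun \cite{Br}
showed that it characterizes Azumaya algebras among the PI-rings that are
finitely generated over a central Noetherian subring, and tensor
decompositions of Azumaya algebras were studied by Ford \cite{Fo}. Closest to
our setting is the thesis of Popov \cite[Chapter 0]{P}, where the property is
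one of several equivalent descriptions of the finite-dimensional algebras
that are maximally central in the sense of Azumaya. Popov lifts central
idempotents to split the algebra into summands with one simple quotient, and
proves a dimension formula for each summand by induction on the Loewy length.
The proof in \cite{BG} first treats algebras whose center is a field, by
lifting matrix units and applying the Skolem-Noether Theorem to find a
central element in the last nonzero power of the radical. It then passes to
algebras with reduced center, and from there to the general case. The
remaining implications use the Artin-Whaples Theorem and the description of
ideals in a tensor product.

We simplify this in two ways. First, we work with the top layer $J/J^2$ of
the radical $J$. It is generated by elements that are central in $A/J^2$, and
their central preimages generate $J$. Hence no special cases have to be
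treated first, and no idempotents or matrix units have to be lifted for this
step. Second, the lemma which provides these generators also gives the tensor
decomposition and the converse, when it is applied to $A$ itself.

Section \ref{s2} contains this lemma, which is classical, together with a
full proof. The theorem is deduced in Section \ref{s3}. Apart from the basic
properties of the radical, the only result used without proof is Wedderburn's
Principal Theorem, which enters at the same point as in \cite{BG}.

\section{Bimodules over Semisimple Algebras}\label{s2}

From now on, algebras and bimodules are unital and finite-dimensional over a
field $F$. The ideal generated by a subset $X$ of an algebra is denoted by
$\Id(X)$, and $XY$ is the linear span of the products $xy$ with $x\in X$,
$y\in Y$. The radical $\rad(A)$ is the largest nilpotent ideal of $A$, and
$A/\rad(A)$ is semisimple, that is, a direct product of simple algebras. For
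a bimodule $V$ over an algebra $S$ we put
$$V^S=\{v\in V : sv=vs \mbox{ for all } s\in S\}.$$

Suppose that a bimodule $V$ is the sum of a family of simple subbimodules.
Then every subbimodule $U$ has a complement which is a direct sum of members
of the family: take a maximal subfamily whose sum with $U$ is direct. In
particular, $V$ is itself a direct sum of members of the family.

Part (b) of the next lemma is the bimodule form of Wedderburn's factorization
of an algebra over a central simple subalgebra (see \cite[Theorem 4.4.2]{H}
and \cite{AG}). Its proof borrows the usual argument for the density theorem,
and requires only the preceding observation.

\begin{lemma}\label{lem}
Let $S$ be a semisimple algebra with center $K$, and let $V$ be an
$S$-bimodule such that $kv=vk$ for all $k\in K$ and $v\in V$.
\begin{enumerate}
\item[{\rm (a)}] Every subbimodule of $V$ has a complement.
\item[{\rm (b)}] The map $V^S\otimes_K S\to V$, $v\otimes s\mapsto vs$, is
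bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
The unities $e_1,\dots,e_r$ of the simple factors of $S$ lie in $K$.
Therefore $V$ is the direct sum of the $e_iS$-bimodules $e_iV=Ve_i$, and all
subbimodules, as well as the map in (b), split accordingly. We may thus
assume that $S$ is simple. Then $K$ is a field and $S$ is a simple
$S$-bimodule.

Choose a basis $b_1,\dots,b_n$ of $S$ over $K$, and consider the bimodule
homomorphism
$$\theta:S\otimes_K S\to S^n,\qquad \theta(x\otimes y)=(xb_1y,\dots,xb_ny).$$
Let $f:S^n\to S$ be a bimodule homomorphism vanishing on the image of
$\theta$. The standard unit vectors of $S^n$ commute with $S$, so their
images $k_1,\dots,k_n$ under $f$ lie in $K$. Since
$\sum_j k_jb_j=f(\theta(1\otimes 1))=0$, all $k_j$ are zero, and $f=0$. As
the image of $\theta$ has a complement which is a direct sum of copies of
$S$, it follows that $\theta$ is surjective. Both sides have dimension $n^2$
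over $K$, so $\theta$ is an isomorphism.

For each $v\in V$, the hypothesis ensures that $x\otimes y\mapsto xvy$ is a
well-defined bimodule homomorphism $S\otimes_K S\to V$, and its image
contains $v$. Hence $V$ is a sum of homomorphic images of the simple bimodule
$S$, and so $V\cong S^m$ for some $m\ge 0$. This gives (a), and identifies
the map in (b) with the canonical isomorphism $K^m\otimes_K S\to S^m$.
\end{proof}

\section{Central Stability in Finite Dimension}\label{s3}

Before proving the theorem, let us see why it needs an assumption on the
field. The example is a standard first-order deformation built from two
derivations, and is not used later.

\begin{example}
Let $L=\mathbb F_p(x,y)$ and $F=\mathbb F_p(x^p,y^p)$. The partial
derivatives $\partial_x$, $\partial_y$ are $F$-linear derivations of $L$, so
the matrices
$$\begin{bmatrix} a & \partial_x a & b\\ 0 & a & \partial_y a\\ 0&0&a
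\end{bmatrix},\qquad a,b\in L,$$
form a finite-dimensional $F$-algebra $A$. Its radical consists of the
matrices with $a=0$, all of which are central, and $A/\rad(A)\cong L$. The
commutator of a matrix with $a=x$ and a matrix with $a=y$ is the matrix unit
$e_{13}$. Thus $x\in L$ has no central preimage, and $A$ is not centrally
stable, although its radical is generated by central elements.
\end{example}

\begin{theorem}[Bre\v sar and Gogi\'c]\label{main}
For a finite-dimensional unital algebra $A$ over a perfect field $F$, the
following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $A$ is centrally stable.
\item[{\rm (ii)}] $\rad(A)=\Id\big(Z(A)\cap\rad(A)\big)$.
\item[{\rm (iii)}]
$A\cong (C_1\otimes_{F_1} A_1)\times\cdots\times(C_r\otimes_{F_r} A_r)$,
where, for each $i$, $F_i$ is a finite field extension of $F$, $C_i$ is a
commutative unital $F_i$-algebra, and $A_i$ is a central simple
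$F_i$-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Z=Z(A)$, $J=\rad(A)$, and $N=Z\cap J$, so that $\Id(N)=NA$.

(i)$\implies$(ii). Regard $V=J/J^2$ as a bimodule over $S=A/J$. By (i), every
element of $Z(S)$ has a representative in $Z$, and therefore commutes with
$V$. Lemma \ref{lem}\,(b) gives $V=V^SS$. An element of $V^S$ is central in
$A/J^2$, so by (i) it too has a representative in $Z$. This representative
lies in $J$, hence in $N$. Consequently,
$$J=NA+J^2.$$
Multiplying by powers of $J$, we get $J^m\subseteq NA+J^{m+1}$ for all
$m\ge 1$. Since $J$ is nilpotent, $J=NA$.

(ii)$\implies$(iii). We begin as in \cite{BG}. Over a perfect field,
Wedderburn's Principal Theorem \cite[Theorem 72.19]{CR} provides a semisimple
subalgebra $S$, containing $1$, such that $A=S\oplus J$ as vector spaces. By
(ii), $A=ZS+NA$. Substituting this equality into itself gives $A=ZS+N^mA$ for
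all $m\ge 1$, whence
\begin{equation}\label{ZS}
A=ZS.
\end{equation}
An element commuting with $S$ is therefore central, that is, $A^S=Z$. In
particular, $K=Z(S)$ is contained in $Z$, so Lemma \ref{lem} applies to the
$S$-bimodule $A$. By part (b), the algebra homomorphism $Z\otimes_K S\to A$
given by multiplication is an isomorphism. If $e_1,\dots,e_r\in K$ are the
unities of the simple factors of $S$, this is (iii) with $F_i=e_iK$,
$C_i=e_iZ$, and $A_i=e_iS$.

(iii)$\implies$(i). Identify $A$ with the product in (iii). The semisimple
subalgebra $S=(1\otimes A_1)\times\cdots\times(1\otimes A_r)$ satisfies
\eqref{ZS}, so again $A^S=Z$ and Lemma \ref{lem} applies to $A$. Let
$\varphi:A\to B$ be a surjective homomorphism. By part (a),
$A=\ker\varphi\oplus W$ for some $S$-subbimodule $W$. Any element of $Z(B)$
can be written as $\varphi(w)$ with $w\in W$, and then
$$sw-ws\in\ker\varphi\cap W=0\qquad\mbox{for all } s\in S.$$
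Thus $w\in A^S=Z$, and so $Z(B)=\varphi(Z)$.
\end{proof}

Perfectness was needed only for (ii)$\implies$(iii); the other two
implications hold over every field. Moreover, the proof of
(i)$\implies$(ii) involved only two quotients of $A$. We therefore obtain the
following test.

\begin{corollary}
Let $A$ be a finite-dimensional unital algebra over a perfect field. If
$Z(A)$ maps onto the centers of $A/\rad(A)$ and $A/\rad(A)^2$, then $A$ is
centrally stable.
\end{corollary}

\end{document}
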